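\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\EC}{E\cC_G}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
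\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\eu}{eu}

\title{A short construction of rational $\T^2$-equivariant elliptic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barucco proved that a complex elliptic curve $\cC$ with a coordinate at the identity determines a formal, $2$-periodic rational $\T^2$-equivariant cohomology theory, whose values on representation spheres are cohomology groups of line bundles on $\cC\times\cC$. We give a short proof. The representing object is the kernel of one map in Greenlees' abelian category $\cA(\T^2)$, and its values are found by computing the cokernel of the same map.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Since the work of Grojnowski \cite{Gro07}, the elliptic cohomology attached to a curve $\cC$ and a torus $G$ has been understood in terms of the abelian variety $\Hom(G^*,\cC)$. Spectral algebraic geometry now provides genuine $G$-spectra of this kind \cite{GM23,LMN26}. Over the rationals one can also hope to write the representing object down using rational functions. Greenlees \cite{Gre08} defined an abelian category $\cA(G)$, and Greenlees and Shipley \cite{GS18} proved that its differential graded objects $d\cA(G)$ model rational $G$-spectra. Elliptic cohomology was constructed in this model by Greenlees \cite{Gre05} for the circle, and by Barucco \cite{Bar22a} for the $2$-torus.

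Barucco's proof changes the topology of $\cC\times\cC$, transfers Grothendieck's Cousin complex to the new topology, and converts its three terms into an injective resolution in $\cA(G)$. (The analogy between Cousin complexes and resolutions of spheres is developed in \cite{Gre26}.) We show that only the first map of this resolution has to be constructed, and that the rest follows from two short computations.

\subsection{The main result}
Let $G=\T^2$, with character group $G^*$, and put $X=\Hom(G^*,\cC)\cong\cC\times\cC$. Evaluation at $\alpha\in G^*$ is a homomorphism $\pi_\alpha\colon X\to\cC$. A virtual complex representation with $V^G=0$ is a finite sum $V=\sum_{\alpha\neq0}a_\alpha\alpha$ with $a_\alpha\in\Z$. Its divisor is
\[
D_V=\sum_\alpha a_\alpha\,\pi_\alpha^{-1}(e),
\]
where $e$ is the identity of $\cC$. The following is \cite[Theorem 1.4]{Bar22a}, stated for all virtual representations at once.

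\begin{theorem}[Barucco]\label{thm:main}
Let $\cC$ be an elliptic curve over $\C$ and let $t_e\in\cO_{\cC,e}$ vanish to first order at $e$. These data determine a formal object $\EC\in d\cA(G)$ whose associated cohomology theory is $2$-periodic and satisfies
\[
\EC^n(S^V)\cong
\begin{cases}
H^0(X,\cO(-D_V))\oplus H^2(X,\cO(-D_V)) & n\text{ even},\\
H^1(X,\cO(-D_V)) & n\text{ odd},
\end{cases}
\]
for every virtual complex representation $V$ with $V^G=0$.
\end{theorem}

We define $\EC$ as the kernel of a map $\partial\colon\I_0\to\I_1$ between injectives of $\cA(G)$, which takes principal parts of rational functions. Formality and periodicity are then immediate. The cokernel of $\partial$ is concentrated at the trivial subgroup, so it is acyclic for maps out of spheres. There is therefore no need to construct a third injective or a second map. It is enough to identify this cokernel with the cokernel of the usual principal parts map on $X$ (Proposition \ref{prop:key}). The comparison map is surjective because, modulo a power of one linear form in two variables, inverting all the other linear forms is the same as inverting one of them. It is injective because logarithms can be substituted for Euler classes.

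The object is Barucco's. The map $\partial$ is his $\varphi_0$, modelled on the rank one construction of \cite{Gre05}. He shows that his object is quasi-isomorphic to its kernel \cite[\S5.1]{Bar22a}, and in \cite{Bar22b} he treats the theory as an object of $\cA(G)$. Two further ideas come from his paper: the use of the formal logarithm to reconcile different directions, and the trading of a pole in one direction for a pole in another, which underlies his moving lemma \cite[\S5.7]{Bar22a}. What is new is the computation through the cokernel. It dispenses with the torsion point topology, the theory of Cohen--Macaulay sheaves, the module structure and injectivity of the top local cohomology, the construction of the second map, and the inductive moving lemma. No result of \cite{Bar22a,Bar22b} is used.

\subsection{Outline of the paper}
Section \ref{sec:div} attaches divisors and coordinates to subgroups. Section \ref{sec:pp} computes the cohomology of $\cO(-D_V)$ by principal parts. Section \ref{sec:con} defines $\EC$ and identifies the cokernel of $\partial$, and Section \ref{sec:val} deduces Theorem \ref{thm:main}. The notation for $\cA(G)$, and the five general facts (A1)--(A5) that we quote about it, are in Appendix \ref{app}.

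\subsection{Notation and conventions}
Spectra and cohomology are rational, subgroups are closed, characters are written additively, and unadorned tensor products are over $\Q$. Outside the appendix, $F$ is a finite subgroup of $G$, $K$ is a circle subgroup, and $H$ is a one-dimensional subgroup with identity component $H_0$. The set of points of exact order $n$ in $\cC$ is $\cC\langle n\rangle$. We fix $V$ as in Theorem \ref{thm:main} and put $v_H=\dim_\C V^H\in\Z$.

Let $R$ be an evenly graded ring and $T$ a module over the underlying ungraded ring. We write $\ov T$ for the graded $R$-module with a copy of $T$ in each even degree. If $L$ is an evenly graded $R$-module, then $L\otimes_R\ov T=\ov{L\otimes_RT}$. Moreover, maps $L\to\ov T$ of any given even degree are the same as ungraded $R$-maps $L\to T$, and maps of odd degree vanish. We therefore compute with gradings forgotten.

\section{Subgroups and divisors}\label{sec:div}

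\subsection{The divisors}
For each circle $K$ choose a generator $\alpha_K$ of $(G/K)^*$. If $H$ has $n$ components and $H_0=K$, then $\alpha_H=n\alpha_K$ generates $(G/H)^*$.

\begin{definition}
For such an $H$, let $Z_H$ be the reduced divisor $\pi_{\alpha_K}^{-1}(\cC\langle n\rangle)$. For a finite subgroup $F$, let $X_F$ be the set of closed points $P\in X$ such that $\{\alpha\mid\pi_\alpha(P)=e\}=(G/F)^*$.
\end{definition}

\begin{lemma}\label{lem:div}
\leavevmode
\begin{enumerate}
\item $D_V=\sum_Hv_HZ_H$.
\item Let $H\neq H'$. If $H_0=H'_0$, then $Z_H$ and $Z_{H'}$ are disjoint. Otherwise they meet in finitely many torsion points, and $X\setminus(Z_H\cup Z_{H'})$ is affine.
\item The sets $X_F$ partition the torsion points of $X$. A point of $X_F$ lies on $Z_H$ if and only if $H=FH_0$. The family of subgroups $(FK)_K$ determines $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\alpha=m\alpha_K$ with $m\ne0$, then $\pi_\alpha^{-1}(e)$ is the union of the $\pi_{\alpha_K}^{-1}(\cC\langle n\rangle)$ with $n\mid m$. These are the $Z_H$ with $H\subseteq\ker\alpha$.

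(2) The first claim is clear. For $K\neq K'$ the map $(\pi_{\alpha_K},\pi_{\alpha_{K'}})\colon X\to\cC\times\cC$ is an isogeny, hence finite. The intersection is the preimage of some $\cC\langle n\rangle\times\cC\langle n'\rangle$, and the complement of the union is the preimage of a product of affine curves.

(3) A point $P$ is torsion exactly when $\Lambda=\{\alpha\mid\pi_\alpha(P)=e\}$ has finite index in $G^*$, that is, when $\Lambda=(G/F)^*$ for a unique $F$. It lies on $Z_H$ exactly when $\Lambda\cap(G/H_0)^*=(G/H)^*$, and the left side is $(G/FH_0)^*$. Finally, $(G/F)^*$ is the union of the groups $(G/FK)^*$.
\end{proof}

\subsection{Coordinates and logarithms}
Let $\cK$ be the ring of rational functions on $X$ whose poles lie in $\bigcup_HZ_H$, and let $\cO_H\subset\cK$ consist of those with no pole along any component of $Z_H$.

Choose a rational function $\tau$ on $\cC$ with a simple zero at $e$ and with all zeros and poles at torsion points. For example, take $(x-a_1)/y$ on $y^2=(x-a_1)(x-a_2)(x-a_3)$. Then $t_H=\tau\circ\pi_{\alpha_H}$ is a unit of $\cK$ that vanishes to first order along every component of $Z_H$. Hence $\cK=\cO_H[t_H^{-1}]$. The modules of principal parts are
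\[
T_H=\cK/\cO_H,\qquad T_H^V=\cK/t_H^{v_H}\cO_H .
\]

Let $\ell\in\widehat{\cO}_{\cC,e}=\C[[\tau]]$ be the logarithm of the formal group of $\cC$, normalized to agree with $t_e$ to first order \cite[\S IV.5]{Sil09}. It is a unit multiple of $\tau$. If $\pi_\alpha(P)=\pi_\beta(P)=e$, then
\begin{equation}\label{eq:add}
\pi_{\alpha+\beta}^*\ell=\pi_\alpha^*\ell+\pi_\beta^*\ell\qquad\text{in }\widehat{\cO}_{X,P},
\end{equation}
because $\ell$ is a homomorphism to the additive formal group. Let $\ell_H\in\C[[t_H]]$ be obtained from $\ell$ by substituting $t_H$ for $\tau$.

For $g\in\C((t_H))$ and $f\in\cK$, define $[gf]\in T_H$ by truncating $g$ at any sufficiently high order. This makes $T_H$ a torsion $\C[[t_H]]$-module. Since $t_H$ is invertible in $\cK$ and $\ell_H/t_H$ is invertible in $\C[[t_H]]$, multiplication by $\ell_H$ is surjective on $T_H$, and we have a bijection
\begin{equation}\label{eq:shift}
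T_H^V\xrightarrow{\ \cong\ }T_H,\qquad [f]\longmapsto[\ell_H^{-v_H}f].
\end{equation}

\section{Principal parts}\label{sec:pp}

Enumerate the circles as $K_1,K_2,\dots$, and for each finite subgroup $F$ put
\[
Q_F=\coker\Big(\cK\longrightarrow\bigoplus_iT^V_{FK_i}\Big).
\]

Let $\widetilde\cK$ be the Zariski sheaf of rational functions with poles in $\bigcup_HZ_H$, and let $\cL_H$ be the subsheaf of functions of order at least $v_H$ along $Z_H$. By Lemma \ref{lem:div}(1) there is an exact sequence of quasi-coherent sheaves
\begin{equation}\label{eq:sheaves}
0\to\cO(-D_V)\to\widetilde\cK\to\bigoplus_H\widetilde\cK/\cL_H\to\cQ\to0,
\end{equation}
in which $\cQ$ is defined as the cokernel.

\begin{proposition}\label{prop:pp}
\leavevmode
\begin{enumerate}
\item Taking germs gives an isomorphism $Q_F\cong\bigoplus_{P\in X_F}\cQ_P$.
\item For every $F$ and $j$, the map $\cK\to\bigoplus_{i\neq j}T^V_{FK_i}$ is surjective.
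\item $H^*(X,\cO(-D_V))$ is the cohomology of the complex of natural maps
\begin{equation}\label{eq:complex}
\cK\longrightarrow\bigoplus_HT_H^V\longrightarrow\bigoplus_FQ_F ,
\end{equation}
where $T_H^V\to Q_F$ is zero unless $H=FH_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
At a point lying on at most one $Z_H$, the stalk of $\cQ$ is zero. By Lemma \ref{lem:div}(2), $\cQ$ is thus supported at torsion points. It is the union of its coherent subsheaves, each of finite support, so it is the direct sum of the skyscraper sheaves $\cQ_P$. In particular it is acyclic.

By the same lemma, the complement of finitely many $Z_H$ is affine as soon as two different circles $H_0$ occur. Hence $\widetilde\cK$ and $\cL_H$ are filtered colimits of direct images of line bundles on affine open sets, and are acyclic \cite[III.2.9, III.3.5]{Har77}. It follows that $\widetilde\cK/\cL_H$ is acyclic, with global sections $T_H^V$. So the global sections of \eqref{eq:sheaves} compute $H^*(X,\cO(-D_V))$.

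Now let $S$ be either $\{FK_i\mid i\geq1\}$ or $\{FK_i\mid i\neq j\}$. Let $U$ run over the complements of finite unions of divisors $Z_H$ with $H\notin S$. All sufficiently small $U$ are affine, so applying $\varinjlim_U\Gamma(U,-)$ to \eqref{eq:sheaves} gives an exact sequence
\[
\cK\longrightarrow\bigoplus_{H\in S}T_H^V\longrightarrow\bigoplus_P\cQ_P\longrightarrow0,
\]
where $P$ runs over the torsion points that lie in every $U$. By Lemma \ref{lem:div}(3), these points form $X_F$ for the first choice of $S$, and there are none for the second. This proves (1) and (2). By (1), the global sections of \eqref{eq:sheaves} are \eqref{eq:complex}, which proves (3).
\end{proof}

\section{The construction}\label{sec:con}

\subsection{Building the object}
Let the generator $c_H=c(\alpha_H)$ of $H^*(BG/H)=\Q[c_H]$ act on $T_H$ as $\ell_H$. Then $\ov T_H$ is torsion and divisible, hence injective. Put $T(K)=\bigoplus_{H_0=K}T_H$. By (A2), the objects
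\[
\I_0=f_G(\ov\cK),\qquad\I_1=\bigoplus_Kf_K\big(\ov{T(K)}\big)
\]
of $\cA(G)$ are injective.

An element $r\in\cE_{G/K}^{-1}\cO_{\cF/K}$ has components $r_H\in\Q[c_H^{\pm1}]$, indexed by the $H$ with $H_0=K$, and almost all of them are polynomials. So there is an $\cO_{\cF/K}$-linear map
\begin{equation}\label{eq:dK}
\partial^K\colon\cE_{G/K}^{-1}\cO_{\cF/K}\otimes\cK\longrightarrow T(K),\qquad r\otimes f\longmapsto\big([r_H(\ell_H)f]\big)_H .
\end{equation}
By (A1) it defines a morphism $\I_0\to f_K(\ov{T(K)})$. On the bottom level this morphism kills $\eu(W)^{-1}\otimes f$ unless $W^K\neq0$ or $f$ has a pole along some $Z_H$ with $H_0=K$. For given $W$ and $f$, this leaves finitely many $K$. On each other level $\I_1$ has at most one nonzero summand. The morphisms therefore assemble to a map $\partial\colon\I_0\to\I_1$.

\begin{definition}
$\EC=\ker(\partial)\in\cA(G)$, regarded as an object of $d\cA(G)$ with zero differential.
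\end{definition}

This object equals its homology, so it is formal. The periodicity isomorphisms of $\I_0$ and $\I_1$ commute with $\partial$, so $\Sigma^2\EC\cong\EC$.

Let $\J=\coker(\partial)$. Each $\partial^K$ is surjective, as one sees by taking $r$ to be the idempotent of a single $H$. Also $\phi^G\I_1=0$. Thus $\J$ is concentrated at the trivial subgroup, and by (A3) we have an exact sequence
\begin{equation}\label{eq:res}
0\to\EC\to\I_0\xrightarrow{\ \partial\ }\I_1\to\J\to0,\qquad\J=f_1(\ov N),\quad N=\bigoplus_FN_F,
\end{equation}
where $N_F$ is a torsion $H^*(BG/F)$-module.

\subsection{Computing the cokernel}
Fix $F$, and abbreviate the subscript $FK_i$ to $i$. Thus we have $t_i$, $\ell_i$, $v_i$, $\cO_i$, $T_i$ and $T_i^V$. The ring $R=H^*(BG/F)$ is polynomial in two variables. The linear forms $x_i=c(\alpha_{FK_i})\in R$ are pairwise independent, and every nonzero character of $G/F$ is a multiple of exactly one $\alpha_{FK_i}$. Hence the $F$-components of $\cE_G^{-1}\cO_\cF$ and $\cE_{K_i}^{-1}\cO_\cF$ are
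\[
R_\infty=R[x_j^{-1}\mid j\geq1],\qquad R_i=R[x_j^{-1}\mid j\neq i].
\]
The ring $\cO_{\cF/K_i}$ acts on $R$ through its factor indexed by $FK_i$. Taking the $F$-component of the bottom level of $\partial$ therefore gives
\[
N_F=\coker\Big((\partial_i)_i\colon R_\infty\otimes\cK\longrightarrow\bigoplus_iR_i\otimes_{\Q[x_i]}T_i\Big),
\]
where $x_i$ acts on $T_i$ as $\ell_i$, and
\begin{equation}\label{eq:di}
\partial_i(rx_i^n\otimes f)=r\otimes[\ell_i^nf]\qquad(r\in R_i,\ n\in\Z,\ f\in\cK).
\end{equation}

Let $w\in R_\infty$ be the $F$-component of $\eu(V)$. It is a nonzero rational multiple of $\prod_ix_i^{v_i}$, so $w=x_i^{v_i}w_i$ with $w_i$ a unit of $R_i$. Define
\[
\sigma_i\colon T_i^V\to R_i\otimes_{\Q[x_i]}T_i,\qquad[f]\longmapsto\partial_i(w^{-1}\otimes f)=w_i^{-1}\otimes[\ell_i^{-v_i}f].
\]
By \eqref{eq:shift} this is well defined, with image $w_i^{-1}\otimes T_i$. The sum of the $\sigma_i$ carries the image of $\cK$ into the image of $R_\infty\otimes\cK$, so it induces a map $\sigma_F\colon Q_F\to N_F$.

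\begin{proposition}\label{prop:key}
The map $\sigma_F\colon Q_F\to N_F$ is an isomorphism.
\end{proposition}

\begin{proof}
\emph{Surjectivity.} Fix $i$ and choose any $j\neq i$. Each $x_k$ with $k\neq i$ equals $ax_i+bx_j$ with $b\neq0$, so it is a unit in $\Q[x_i,x_j^{\pm1}]/(x_i^d)$ for every $d\geq 1$. This ring is therefore $R_i/(x_i^d)$. Every element of $T_i$ is killed by a power of $x_i$, so $R_i\otimes_{\Q[x_i]}T_i$ is spanned by the elements $x_j^n\otimes m$ with $n\in\Z$ and $m\in T_i$. Multiplying by the unit $w_i^{-1}$, we see that it is also spanned by the elements
\[
\eta=x_j^n\,\sigma_i(m),\qquad n\in\Z,\ m\in T_i^V .
\]
By Proposition \ref{prop:pp}(2), there is $f\in\cK$ whose class is $m$ in $T_i^V$ and zero in $T_k^V$ for all $k\neq i,j$. Put $\xi=x_j^nw^{-1}\otimes f$. By \eqref{eq:di},
\[
\partial_i\xi=\eta,\qquad\partial_j\xi=w_j^{-1}\otimes[\ell_j^{\,n-v_j}f],\qquad\partial_k\xi=x_j^n\sigma_k([f])=0\quad(k\neq i,j).
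\]
Thus $\eta$ and $-\partial_j\xi$ have the same class in $N_F$, and $\partial_j\xi$ lies in the image of $\sigma_j$.

\emph{Injectivity.} Suppose that $\sigma_F$ kills the class $q$ of $([f_i])_i\in\bigoplus_iT_i^V$. Then there is $\xi\in R_\infty\otimes\cK$ with
\begin{equation}\label{eq:xi}
\partial_i\xi=\partial_i(w^{-1}\otimes f_i)\qquad\text{for all }i.
\end{equation}
By Proposition \ref{prop:pp}(1), it suffices to show that $q$ vanishes in $\cQ_P$ for each $P\in X_F$.

Let $B$ be the completion of $\cO_{X,P}$, and put $B_\infty=B[t_j^{-1}\mid j\geq1]$ and $B_i=B[t_j^{-1}\mid j\neq i]$. By Lemma \ref{lem:div}(3), the divisors $Z_H$ through $P$ are the $Z_{FK_i}$, and these have local equations $t_i$. Hence $\cK\subset B_\infty$, $\cO_i\subset B_i$, and
\begin{equation}\label{eq:BQ}
B\otimes_{\cO_{X,P}}\cQ_P=\coker\Big(B_\infty\longrightarrow\bigoplus_iB_\infty/t_i^{v_i}B_i\Big).
\end{equation}
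Since $B$ is faithfully flat over $\cO_{X,P}$, it suffices to show that $q$ vanishes in \eqref{eq:BQ}.

By \eqref{eq:add}, the rule $c(\alpha)\mapsto\pi_\alpha^*\ell$ defines a ring map $\lambda\colon R=\Sym\big((G/F)^*\otimes\Q\big)\to B$. It sends $x_i$ to $\ell_i$, which is a unit multiple of $t_i$. So it extends to maps $R_\infty\to B_\infty$ and $R_i\to B_i$. The formula $r\otimes f\mapsto\lambda(r)f$ now defines both vertical maps in
\[
\begin{CD}
R_\infty\otimes\cK @>{\partial_i}>> R_i\otimes_{\Q[x_i]}T_i\\
@VVV @VVV\\
B_\infty @>>> B_\infty/B_i .
\end{CD}
\]
Indeed, for $g\in\C((t_i))$, truncating $g$ at a high order changes $gf\in B_\infty$ by an element of $B_i$. This shows that the right-hand map is well defined and, by \eqref{eq:di}, that the square commutes.

Let $b\in B_\infty$ be the image of $\xi$. By \eqref{eq:xi}, $b\equiv\lambda(w)^{-1}f_i$ modulo $B_i$. Since $\lambda(w)$ is $t_i^{v_i}$ times a unit of $B_i$, we obtain
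\[
\lambda(w)\,b\equiv f_i\pmod{t_i^{v_i}B_i}\qquad\text{for all }i.
\]
Thus $q$ vanishes in \eqref{eq:BQ}.
\end{proof}

\section{Values on representation spheres}\label{sec:val}

The link between $\EC$ and the geometry of $X$ is the following computation of graded $\Ext$ groups.

\begin{theorem}\label{thm:ext}
For every $s\geq0$ we have $\Ext^s_{\cA(G)}(S^V,\EC)\cong\ov{H^s(X,\cO(-D_V))}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Formality and periodicity were noted in Section \ref{sec:con}. By Theorem \ref{thm:ext}, the $E_2$-page of the Adams spectral sequence (A5) for maps from $S^V$ to $\EC$ is concentrated in bidegrees $(s,t)$ with $0\leq s\leq2$ and $t$ even. The differential $d_2$ changes the parity of $t$, so it vanishes, and there is no room for longer differentials. The groups contributing to $\EC^n(S^V)$ are those with $s\equiv n\pmod2$. All extensions split because these are vector spaces.
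\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
We first check that $\Ext^s(S^V,\J)=0$ for $s>0$. Resolve each $\ov N_F$ by torsion injective $H^*(BG/F)$-modules, sum over $F$, and apply $f_1$. By (A2) this gives an injective resolution of $\J$. The functor $\Hom(S^V,f_1(-))=\Hom_{\cO_\cF}(\Sigma^V\cO_\cF,-)$ is exact, which proves the claim. Hence \eqref{eq:res} is an acyclic resolution, and the $\Ext$ groups are the cohomology of
\[
\Hom(S^V,\I_0)\to\Hom(S^V,\I_1)\to\Hom(S^V,\J).
\]
By (A1) and (A4), this complex is zero in odd degrees, and in each even degree it is
\[
\cK\longrightarrow\bigoplus_KT(K)\longrightarrow N .
\]
Here the first map sends $f$ to $\big(\partial^K(\eu(V^K)^{-1}\otimes f)\big)_K$, and the second sends $m\in T(K)$ to the class of $\eu(V-V^K)^{-1}\otimes m$.

The $H$-component of $\eu(V^{H_0})$ is a nonzero rational multiple of $c_H^{v_H}$. By \eqref{eq:shift}, we may therefore identify $T_H^V$ with $T_H$ by sending $[f]$ to the $H$-component of $\partial^{H_0}(\eu(V^{H_0})^{-1}\otimes f)$. The first map becomes the natural map $\cK\to\bigoplus_HT_H^V$. The second sends $[f]\in T_H^V$ to the class of the $H$-component of $\partial(\eu(V)^{-1}\otimes f)$. Its projection to $N_F$ is induced by $\sigma_i$ if $H=FK_i$, and is zero if $H\ne FH_0$. So the second map is the composite
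\[
\bigoplus_HT_H^V\longrightarrow\bigoplus_FQ_F\xrightarrow{\ \bigoplus\sigma_F\ }\bigoplus_FN_F=N .
\]
By Proposition \ref{prop:key} our complex is isomorphic to \eqref{eq:complex}, and Proposition \ref{prop:pp}(3) finishes the proof.
\end{proof}

\appendix
\section{The algebraic model}\label{app}

We recall the material we need from \cite{Gre08,Gre12,GS18}. In this appendix $K$ and $L$ are arbitrary connected subgroups of $G$, and $H$ is an arbitrary subgroup.

\subsection{Rings and Euler classes}
We have $H^*(BG/H)=\Sym((G/H)^*\otimes\Q)$, where a character $\alpha$ corresponds to its Chern class $c(\alpha)$ of degree $-2$. Form the products of graded rings
\[
\cO_{\cF/K}=\prod_{H_0=K}H^*(BG/H),\qquad\cO_\cF=\cO_{\cF/1}.
\]
For $L\subseteq K$, the inflation map $\cO_{\cF/K}\to\cO_{\cF/L}$ has as its $H$-component the projection to $H^*(BG/HK)$ followed by the inclusion in $H^*(BG/H)$.

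A complex representation $W$ of $G/L$ has an Euler class $\eu(W)\in\cO_{\cF/L}$. Its $H$-component is the product of the $c(\alpha)$ over the characters $\alpha$ of $W^H$, counted with multiplicity. Euler classes are multiplicative and compatible with inflation, and they extend to virtual representations after localization. Put $\cE_{K/L}=\{\eu(W)\in\cO_{\cF/L}\mid W^K=0\}$ and $\cE_K=\cE_{K/1}$.

\subsection{The category}
An object $M$ of $\cA(G)$ consists of graded $\cO_{\cF/K}$-modules $\phi^KM$ together with compatible isomorphisms
\[
\cE_{K/L}^{-1}\phi^LM\cong\cE_{K/L}^{-1}\cO_{\cF/L}\otimes_{\cO_{\cF/K}}\phi^KM\qquad(L\subseteq K).
\]
We call $\phi^1M$ the bottom level. The category is abelian, and kernels, cokernels and direct sums are computed on each $\phi^K$. An $H^*(BG/H)$-module is torsion if each element is killed by a power of the augmentation ideal.

\begin{itemize}
\item[(A1)] \cite[Lemma 4.1]{Gre08} Let $T=\bigoplus_{H_0=K}T_H$, with each $T_H$ a graded torsion $H^*(BG/H)$-module. There is an object $f_K(T)$ with $\phi^Lf_K(T)=\cE_{K/L}^{-1}\cO_{\cF/L}\otimes_{\cO_{\cF/K}}T$ for $L\subseteq K$, and $\phi^Lf_K(T)=0$ otherwise. It satisfies
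\[
\Hom_{\cA(G)}(M,f_K(T))\cong\Hom_{\cO_{\cF/K}}(\phi^KM,T).
\]

\item[(A2)] \cite[5.1, 5.2]{Gre08} If $T_H$ is a graded torsion injective $H^*(BG/H)$-module for each $H$ of a fixed dimension, then $\bigoplus_Kf_K\big(\bigoplus_{H_0=K}T_H\big)$ is injective.

\item[(A3)] \cite[4.5]{Gre08} If $\phi^KM=0$ for all $K\neq1$, then $M=f_1(\phi^1M)$. Moreover $\phi^1M$ is the direct sum of its $F$-components, each of which is a torsion $H^*(BG/F)$-module.
\end{itemize}

\subsection{Spheres and the Adams spectral sequence}
We write $S^V$ both for a representation sphere and for its image under Greenlees' homology functor $\pi_*^\cA$ from rational $G$-spectra to $\cA(G)$.

\begin{itemize}
\item[(A4)] \cite[\S2]{Gre12} For a virtual complex representation $V$, the module $\phi^KS^V=\Sigma^{V^K}\cO_{\cF/K}$ is evenly graded. With its grading forgotten, it is free on one generator $\iota_{V^K}$. The structure maps are
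\[
\iota_{V^L}\longmapsto\eu(V^L-V^K)^{-1}\otimes\iota_{V^K}.
\]
A morphism out of $S^V$ is determined by the image of $\iota_V$, so $\Hom(S^V,-)$ commutes with direct sums.

\item[(A5)] \cite[Theorem 1.1]{Gre08} For rational $G$-spectra $Y$ and $E$ there is a strongly convergent spectral sequence
\[
\Ext^{s,t}_{\cA(G)}(\pi_*^\cA Y,\pi_*^\cA E)\Longrightarrow[Y,E]^G_{t-s}.
\]
The functor $\pi_*^\cA$ lifts to a Quillen equivalence between rational $G$-spectra and $d\cA(G)$ \cite[Theorem 1.1]{GS18}. The cohomology theory associated to $M\in d\cA(G)$ is the one represented by the corresponding spectrum $E$, for which $\pi_*^\cA E\cong H_*(M)$.
\end{itemize}

\end{document}
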